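\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\mathbb G}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\T}{\mathscr T}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Polarity in a group of Heisenberg type]{Polarity and conformal potentials of every order in a group of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R03, 35R11, 43A80, 26D15}
\keywords{Conformal fractional powers. Sharp constants. Blaschke--Santal\'o inequality}

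\begin{abstract}
We prove a sharp two-weight inequality for the conformal Riesz potentials of every complex order with positive real part, on every group of Heisenberg type. The weights are subject only to a two-point condition in the gauge, and this condition is also necessary. We identify the extremal weights and obtain a quadratic remainder. At half the homogeneous dimension the result is a Blaschke--Santal\'o inequality for the gauge, which is the endpoint $\la=-\infty$ of the conformal Hardy--Littlewood--Sobolev family. We also obtain sharp Hardy and transport-entropy inequalities, and we determine the best constant in the reversed Hardy--Littlewood--Sobolev inequality up to a factor independent of the exponent. The method uses neither an inversion of the group nor positive definiteness of the kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

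The sharp Hardy--Littlewood--Sobolev inequality in the Heisenberg group $\Hn$ is due to Frank and Lieb \cite{FL}. Let $N(z,\sigma)=(|z|^4+16|\sigma|^2)^{1/4}$ be the gauge, let $N(g,g')=N(g^{-1}\circ g')$, and let $Q$ be the homogeneous dimension.

\medskip
\noindent\textbf{Theorem.} \emph{Let $0<\la<Q$ and $p=\frac{2Q}{2Q-\la}$. The best constant in}
\begin{equation}\label{HLS}
\Big|\iint F(g)\,N(g,g')^{-\la}\,H(g')\,dg\,dg'\Big|\le C\,\|F\|_p\|H\|_p
\end{equation}
\emph{is attained on $\Hn$ by $F=H=\Om^{\frac{Q}{2p}}$, where $\Om(z,\sigma)=\big((1+|z|^2)^2+16|\sigma|^2\big)^{-1}$.}
\medskip

The statement makes sense in any group of Heisenberg type $\bG$, and Frank and Lieb expected it to hold there. Christ, Liu and Zhang \cite{CLZ1,CLZ2} treated the quaternionic groups for $\la\ge4$ and the octonionic group for $\la\ge12$. For a general $\bG$, Q. Yang \cite{Y} settled the case $\la=Q-2$, Wang and Q. Yang \cite{WY} the range $Q-2<\la<Q$, and Z. Yang \cite{ZY} found the extremals and proved stability for $\la=Q-2$. For $\la<0$ the inequality is reversed, see \cite{DZ} for the Euclidean case.

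Two obstacles appear when $\la$ decreases. Unless $\bG$ is of Iwasawa type, it has no conformal inversion \cite{CDKR}. Moreover, if $k$ is the dimension of the center, the kernel $N^{-\la}$ is not positive definite for $\la<2k-2$. It is natural to ask whether some sharp conformally invariant inequality survives both obstacles, and holds for all groups and all exponents. The purpose of this paper is to prove one.

Our starting point is the formula of Roncal and Thangavelu \cite{RTaim,RT}, which Garofalo and Tralli \cite{GT} derived from the heat equation, for the fundamental solution of the conformal fractional power $\mathscr L_s$ of the horizontal Laplacian. If $m$ is the dimension of the first layer, so that $Q=m+2k$, this fundamental solution is $C_{(s)}N^{2s-Q}$, with
\[
C_{(s)}=\frac{2^{\frac m2+2k-3s-1}\,\G\big(\frac{m+2-2s}4\big)\,\G\big(\frac{Q-2s}4\big)}{\pi^{\frac{m+k+1}2}\,\G(s)}.
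\]
The poles of $C_{(s)}$ stop the theory at $s=\frac m2+1$. They disappear on multiplication by the constant $\gamma(s)$ of the Cowling--Haagerup formula \eqref{CH0} below:
\begin{equation}\label{kappa}
\begin{split}
\gamma(s)&=16^s\,\frac{\G\big(\frac{m+2+2s}4\big)\G\big(\frac{Q+2s}4\big)}{\G\big(\frac{m+2-2s}4\big)\G\big(\frac{Q-2s}4\big)},\\
\kappa(s)&=\gamma(s)C_{(s)}=\frac{2^{\frac m2+2k+s-1}\,\G\big(\frac{m+2+2s}4\big)\G\big(\frac{Q+2s}4\big)}{\pi^{\frac{m+k+1}2}\,\G(s)}.
\end{split}
\end{equation}
The function $\kappa$ is holomorphic in the whole half-plane $\re s>0$, and it grows only polynomially there. Given measurable functions $a,b:\bG\to[0,\infty)$ and $\re s>0$, we consider the weighted potential
\begin{equation}\label{T}
\T_sh(g)=\kappa(s)\int_\bG a(g)^{\frac s2}\,N(g,g')^{2s-Q}\,b(g')^{\frac s2}\,h(g')\,dg'.
\end{equation}
We write $\|\T_s\|$ for its norm on $L^2(\bG)$.

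We call $(a,b)$ a \emph{polar pair} if neither function vanishes almost everywhere, and
\begin{equation}\label{polar}
a(g)\,b(g')\,N(g,g')^4\le1\qquad\text{for almost every }(g,g')\in\bG\times\bG.
\end{equation}
Such pairs abound. Any nonzero $a$ with $0\le a\le C\,\Om$ forms one with its polar function
\[
a^\circ(g')=\big(\operatorname*{ess\,sup}_g a(g)N(g,g')^4\big)^{-1}.
\]
For $y=(g_0,r)\in\bG\times(0,\infty)$ we let $\Om_y(g)=r^{-2}\,\Om(\delta_{1/r}(g_0^{-1}\circ g))$, where $\delta_r$ are the group dilations. We will see that $\Om_y^\circ=\Om_y$. We call $(c\,\Om_y,c^{-1}\Om_y)$, with $c>0$, a \emph{standard pair}, and we measure the distance from these pairs by
\[
\mathfrak d(a,b)=\inf_{c>0,\;y}\Big\{\big\|(a/c)^{\frac Q2}-\Om_y^{\frac Q2}\big\|_1+\big\|(cb)^{\frac Q2}-\Om_y^{\frac Q2}\big\|_1\Big\}.
\]
Here is our first main result.

\begin{theorem}\label{T:main}
Let $\bG$ be a group of Heisenberg type. There exists $c_\bG>0$ for which the following statements hold.
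\begin{itemize}
\item[(i)] For every polar pair $(a,b)$ and every $s\in\mathbb C$ with $\re s>0$,
\[
\|\T_s\|\le1-c_\bG\,\frac{\re s}{|s+\frac Q2|^2}\;\mathfrak d(a,b)^2.
\]
\item[(ii)] If $(a,b)$ is standard, then $\|\T_s\|=1$ for all such $s$. If $(a,b)$ is polar and $\|\T_s\|=1$ for one such $s$, then $(a,b)$ is standard.
\item[(iii)] If \eqref{polar} fails, then $\|\T_s\|\to\infty$ as $s\to+\infty$.
\end{itemize}
\end{theorem}

Thus the gauge describes exactly those weights for which the conformal potentials of all orders are contractions. The choice $s=\frac Q2$ is special, since the kernel $N^{2s-Q}$ becomes constant. It gives our second main result, in which
\begin{equation}\label{omega}
\omega=\int_\bG\Om^{\frac Q2}\,dg=\frac{\pi^{\frac{m+k+1}2}}{2^{m+3k-1}\,\G\big(\frac{m+k+1}2\big)}.
\end{equation}

\begin{theorem}[Blaschke--Santal\'o inequality for the gauge]\label{T:BS}
In every group of Heisenberg type there exists $c_\bG>0$ such that every polar pair satisfies
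\[
\int_\bG a^{\frac Q2}\,dg\ \int_\bG b^{\frac Q2}\,dg\ \le\ \omega^2\big(1-c_\bG\,\mathfrak d(a,b)^2\big).
\]
The left-hand side equals $\omega^2$ if and only if $(a,b)$ is standard.
\end{theorem}

No symmetry or centering is assumed. In the language of conformal geometry, $a^{Q/2}dg$ is the volume of the conformal gauge $a(g)^{1/4}a(g')^{1/4}N(g,g')$. For $a=b$ the theorem says that, among the conformal gauges of a given diameter, those of the functions $\Om_y$ alone have the largest volume.

We state three consequences. The first one extends the Hardy inequality of \cite{RTaim,RT}, which concerns $V=\Om_y$, to all weights that are polar to themselves. It covers every order for which $\mathscr L_s$ is a positive operator.

\begin{corollary}\label{C:hardy}
Let $0<s<\frac m2+1$, and let $(V,V)$ be a polar pair. Then
\[
\langle\mathscr L_su,u\rangle\ge\gamma(s)\int_\bG V^s\,|u|^2\,dg,\qquad u\in C_0^\infty(\bG).
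\]
\end{corollary}

By \eqref{CH0}, the constant is optimal when $V=\Om_y$. The second consequence concerns the equation of Yamabe type of any order, without an assumption on the energy.

\begin{corollary}\label{C:yamabe}
Let $0<s<\frac Q2$, and let $u:\bG\to(0,\infty)$ be a measurable solution of
\[
u(g)=\kappa(s)\int_\bG N(g,g')^{2s-Q}\,u(g')^{\frac{Q+2s}{Q-2s}}\,dg'.
\]
Then $\operatorname{ess\,sup}u(g)u(g')N(g,g')^{Q-2s}\ge1$, with equality if and only if $u=\Om_y^{(Q-2s)/4}$ for some $y$.
\end{corollary}

For a probability measure $\nu=f\,dg$ we let $\mathrm h(\nu)=-\int f\log f\,dg$.

\begin{corollary}\label{C:transport}
If $\nu,\nu'$ are compactly supported probability measures of finite entropy, then
\[
\mathrm h(\nu)+\mathrm h(\nu')\le2Q\,\sup_\pi\iint\log N(g,g')\,d\pi+2\log\omega,
\]
where $\pi$ ranges over the couplings of $\nu$ and $\nu'$. The constant $2\log\omega$ cannot be lowered.
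\end{corollary}

Theorem \ref{T:BS} is related to the reversed form of \eqref{HLS} as the classical Blaschke--Santal\'o inequality is to the inequalities of Lutwak and Zhang \cite{LZ}: it is the limiting case of an infinite exponent. Our last result concerns finite exponents. For $\la>0$ and $p=\frac{2Q}{2Q+\la}$, let $\mathscr C_\la$ be the largest constant such that, for all measurable $F,H\ge0$ with $F^p,H^p\in L^1(\bG)$,
\begin{equation}\label{rev}
\iint F(g)\,N(g,g')^{\la}\,H(g')\,dg\,dg'\ge\mathscr C_\la\,\|F\|_p\|H\|_p.
\end{equation}

\begin{theorem}\label{T:rev}
Let $\mathscr C^\star_\la=\omega^{-1-\la/Q}/\kappa(\frac{Q+\la}2)$, which is the constant produced by $F=H=\Om^{\frac Q{2p}}$. In every group of Heisenberg type, and for every $\la>0$,
\[
e^{-\frac{m+k}2}\,\mathscr C^\star_\la\le\mathscr C_\la\le\mathscr C^\star_\la.
\]
\end{theorem}

\begin{remark}\label{R:scope}
We do not prove that $\Om^{Q/2p}$ is extremal in \eqref{HLS} or \eqref{rev} for any new finite exponent. If the conjecture of Frank and Lieb holds for $\la=Q-2s$, then H\"older's inequality and Theorem \ref{T:BS} give the bound $\|\T_s\|\le1$ for that real $s\in(0,\frac Q2)$. What we establish is this bound, unconditionally and for all complex orders, together with the sharp endpoint of the family.
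\end{remark}

To our knowledge, the sharp inequalities of this family in the literature on general groups of Heisenberg type are confined to $0<s\le1$ and to the limit $s\to0$.

The proof treats the order as a complex variable. For imaginary $s$ the normalized potential is unitary. Condition \eqref{polar} rules out exponential growth in the right half-plane, and the Phragm\'en--Lindel\"of principle then applies. Harnack's inequality, again in the variable $s$, carries a deficit from one order to another. In this way the case of equality and the remainder reduce to $s=1$, where we use the results of \cite{Y,ZY}. The bound $\|\T_s\|\le1$ itself does not depend on those results.

Several of these ideas have a history. Analytic families with a unitary boundary line go back to Stein \cite{St}, and were used for intertwining operators by Cowling \cite{Co}. That a causal scattering matrix is an inner function is a principle of Lax and Phillips \cite{LP}. Bianchi and Kelly \cite{BK} proved the classical Blaschke--Santal\'o inequality through the Paley--Wiener theorem. The passage to Corollary \ref{C:transport} follows Fathi's work \cite{Fa} on the Gaussian measure.

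The paper is organized as follows. Section \ref{S:prelim} records the known results that we use, and some properties of $\kappa$. In Section \ref{S:complex} we continue the potentials to complex orders. Theorems \ref{T:main} and \ref{T:BS} are proved in Section \ref{S:main}, and the remaining statements in Section \ref{S:cons}.

\section{Preliminaries}\label{S:prelim}

\subsection{Groups of Heisenberg type}

We follow the conventions of \cite{GT}. The Lie algebra of $\bG$ is an orthogonal sum $V_1\oplus V_2$ of dimensions $m\ge2$ and $k\ge1$, with $[V_1,V_1]=V_2$ central. The maps defined by $\langle J(\sigma)z,\zeta\rangle=\langle[z,\zeta],\sigma\rangle$ satisfy $J(\sigma)^2=-|\sigma|^2I$. In logarithmic coordinates,
\[
(z,\sigma)\circ(\zeta,\tau)=\big(z+\zeta,\ \sigma+\tau+\tfrac12[z,\zeta]\big),\qquad\delta_r(z,\sigma)=(rz,r^2\sigma),\qquad dg=dz\,d\sigma.
\]
The horizontal Laplacian is $\mathscr L=\sum_jX_j^2$, where the left-invariant fields $X_j$ correspond to an orthonormal basis of $V_1$. Its heat semigroup $P_t$ is a contraction on $L^2$, and $\|P_t\phi\|_\infty\le Ct^{-Q/2}\|\phi\|_1$, see \cite{Fo}. Below, $C$ denotes positive constants that may change from line to line.

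\subsection{The conformal powers}

Let $E$ be the joint spectral resolution of $-\mathscr L$ and $(-\Delta_\sigma)^{1/2}$, with spectral variables $\mu$ and $\tau$. It is carried by the rays $\mu=(2j+\frac m2)\tau$, where $\tau>0$ and $j=0,1,2,\dots$. The operator $\mathscr L_s$ of \cite{BFM,RT} has multiplier $1/M_s$, where
\begin{equation}\label{M}
M_s(\mu,\tau)=(2\tau)^{-s}\,\frac{\G\big(\frac\mu{2\tau}+\frac{1-s}2\big)}{\G\big(\frac\mu{2\tau}+\frac{1+s}2\big)}.
\end{equation}
We need two known facts, and only for real $0<s<1$.

First, for $\phi\in C_0^\infty(\bG)$,
\begin{equation}\label{FS}
\mathscr L_s^{-1}\phi(g)=C_{(s)}\int_\bG N(g,g')^{2s-Q}\phi(g')\,dg'.
\end{equation}
See \cite[Theorems 1.1 and 1.2]{GT} or \cite[Lemma 2.2]{WY}.

Second, we have the formula of Cowling and Haagerup \cite{CH},
\begin{equation}\label{CH0}
\mathscr L_s\,\Om^{\frac{Q-2s}4}=\gamma(s)\,\Om^{\frac{Q+2s}4}.
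\end{equation}
For general $\bG$ see \cite[Theorem 3.7]{RT}, \cite{GT2} and \cite[Section 2.3]{WY}, the last of which states it for $0<s<\frac m2+1$. We use it in the integral form
\begin{equation}\label{CH}
\kappa(s)\int_\bG N(g,g')^{2s-Q}\,\Om(g')^{\frac{Q+2s}4}\,dg'=\Om(g)^{\frac{Q-2s}4}.
\end{equation}

\subsection{The Sobolev inequality}

Let $\mathcal E(u)=\int_\bG\sum_j|X_ju|^2dg$, let $\dot S^1$ be the completion of $C_0^\infty(\bG)$ for the norm $\mathcal E^{1/2}$, and put
\[
2^*=\frac{2Q}{Q-2},\qquad S=m(Q-2)\,\omega^{2/Q},\qquad\mathfrak M=\big\{c\,\Om_y^{\frac{Q-2}4}:c\in\R,\ y\in\bG\times(0,\infty)\big\}.
\]
The sharp constant in the next theorem is from \cite[Theorem 1.2]{Y}. The remainder and the case of equality are \cite[Theorem 1.1]{ZY}.

\begin{theorem}\label{T:sob}
There exists $c_0>0$, depending on $\bG$, such that for every real $u\in\dot S^1$,
\[
\mathcal E(u)-S\|u\|_{2^*}^2\ge c_0\inf_{v\in\mathfrak M}\mathcal E(u-v).
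\]
The left-hand side vanishes if and only if $u\in\mathfrak M$.
\end{theorem}

If $\psi\in L^{2Q/(Q+2)}(\bG)$, then $G\psi(g)=C_{(1)}\int N(g,g')^{2-Q}\psi(g')dg'$ is the solution in $\dot S^1$ of $-\mathscr Lu=\psi$. In particular $\mathcal E(G\psi)=\int\psi\,G\psi$ for real $\psi$. We also note that $\kappa(1)=m(Q-2)C_{(1)}$.

\subsection{The normalizing factor}

\begin{lemma}\label{L:kappa}
The function $\kappa$ is holomorphic and has no zeros in $\re s>0$. Moreover:
\begin{itemize}
\item[(a)] $|\kappa(s)|\le C|s|^{\frac{m+k}2}$ for $\re s\ge1$;
\item[(b)] $|\kappa(x+it)|\ge\kappa(x)$ for $x>0$ and $t\in\R$;
\item[(c)] for each $t\in\R$, the function $x\mapsto|\kappa(x+it)|$ is nondecreasing on $[1,\infty)$;
\item[(d)] $\kappa'(x)/\kappa(x)\le\frac{m+k}{2x}$ for $x>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $A=\frac{m+2}4\ge1$ and $B=\frac{Q-2}4>0$, so that $A+B=\frac{m+k}2$. The duplication formula turns \eqref{kappa} into
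\[
\kappa(s)=\frac{2^{\frac m2+2k}}{\pi^{\frac{m+k}2}}\ \frac{\G(\frac s2+A)}{\G(\frac s2)}\ \frac{\G(\frac{s+1}2+B)}{\G(\frac{s+1}2)}.
\]
The first assertion is now clear, and (a) follows from Stirling's formula. For (b), use
\[
\frac{\G(\zeta)\G(A)}{\G(\zeta+A)}=\int_0^1x^{\zeta-1}(1-x)^{A-1}dx,
\]
and the same identity with $B$ in place of $A$.

With $\Psi=\G'/\G$ we have
\begin{equation}\label{logder}
\frac{\kappa'(s)}{\kappa(s)}=\frac12\int_0^A\Psi'\Big(\frac s2+x\Big)dx+\frac12\int_0^B\Psi'\Big(\frac{s+1}2+x\Big)dx.
\end{equation}
The function $\Psi'(\zeta)=\sum_{j\ge0}(\zeta+j)^{-2}$ is bounded in $\re\zeta\ge\frac12$. By the reflection formula, $2\re\Psi'(\frac12+it)=\pi^2/\cosh^2(\pi t)>0$. Hence $\re\Psi'\ge0$ in that half-plane, which proves (c).

For real $s>0$, the function $\Psi'$ is decreasing and $A\ge1$. The first term in \eqref{logder} is therefore at most $\frac A2\big(\Psi(\frac s2+1)-\Psi(\frac s2)\big)=A/s$. By convexity, $\Psi'(x)\le(x-\frac12)^{-1}$ for $x>\frac12$, so the second term is at most $B/s$. This proves (d).
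\end{proof}

\section{The order as a complex variable}\label{S:complex}

We begin with the standard pairs.

\begin{lemma}\label{L:standard}
Formula \eqref{CH} holds for all $\re s>0$, and with any $\Om_y$ in place of $\Om$. Furthermore, $\kappa(\frac Q2)=1/\omega$, and for every $g\in\bG$,
\begin{equation}\label{sup}
\sup_{g'\in\bG}\ \Om_y(g)\,\Om_y(g')\,N(g,g')^4=1.
\end{equation}
\end{lemma}

\begin{proof}
By translating and dilating we may assume $\Om_y=\Om$. Fix $g$. The integrand in \eqref{CH} is integrable near $g'=g$ and is $O(N(g')^{-2Q})$ at infinity, locally uniformly in $\re s>0$. Both sides are thus holomorphic, and the identity extends to the half-plane. For $s=\frac Q2$ it reads $\kappa(\frac Q2)\,\omega=1$, which also gives the value in \eqref{omega}.

Now put $q=\frac{2s-Q}4$, and rewrite \eqref{CH} as
\[
\int_\bG\big(\Om(g)\Om(g')N(g,g')^4\big)^{q}\ \Om(g')^{\frac Q2}dg'=\frac1{\kappa(s)}.
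\]
By Lemma \ref{L:kappa} (a) and (c), $\kappa(s)^{1/q}\to1$ as $s\to+\infty$. Taking $q$-th roots and passing to the limit we obtain \eqref{sup}, since the function in parentheses is continuous.
\end{proof}

The next lemma follows the potential down to the imaginary axis, where its kernel is no longer locally integrable. Let $X=L^1(\bG)\cap L^2(\bG)$, with the sum of the two norms. For $\phi,\psi\in X$ we define the bilinear form
\[
\mathscr B_s(\phi,\psi)=\int M_s(\mu,\tau)\ d\langle E\phi,\bar\psi\rangle.
\]

\begin{lemma}\label{L:B}
Let $0<s_1<\frac m2+1$, and let $\Sigma=\{0\le\re s\le s_1\}$.
\begin{itemize}
\item[(a)] $|\mathscr B_s(\phi,\psi)|\le C\|\phi\|_X\|\psi\|_X$, uniformly for $s\in\Sigma$. The function $s\mapsto\mathscr B_s(\phi,\psi)$ is continuous on $\Sigma$ and holomorphic in its interior.
\item[(b)] $|\mathscr B_{it}(\phi,\psi)|\le\|\phi\|_2\|\psi\|_2$ for $t\in\R$.
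\item[(c)] If $\phi,\psi$ are bounded and compactly supported, and $0<\re s<\frac m2+1$, then
\[
\mathscr B_s(\phi,\psi)=C_{(s)}\iint\psi(g)\,N(g,g')^{2s-Q}\,\phi(g')\,dg\,dg'.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $s=\ve+it\in\Sigma$ and $x=\frac\mu{2\tau}\ge\frac m4$, and set $\zeta=x+\frac{1-\ve+it}2$. Since $s_1<\frac m2+1$, we have $\re\zeta\ge cx$ for some $c=c(m,s_1)>0$. The numerator in \eqref{M} is $\overline{\G(\zeta)}$ and the denominator is $\G(\zeta+\ve)$. Hence $|M_{it}|=1$, which proves (b). By Stirling's formula,
\[
|M_s|=(2\tau)^{-\ve}\Big|\frac{\G(\zeta)}{\G(\zeta+\ve)}\Big|\le C\,(2\tau|\zeta|)^{-\ve}\le C\mu^{-\ve}\le C(1+\mu^{-s_1}).
\]
Next, $s_1<\frac Q2$ and $\langle P_t\phi,\phi\rangle\le\min\{\|\phi\|_2^2,\ Ct^{-Q/2}\|\phi\|_1^2\}$. Therefore
\[
\int\mu^{-s_1}\,d\langle E\phi,\phi\rangle=\frac1{\G(s_1)}\int_0^\infty t^{s_1-1}\langle P_t\phi,\phi\rangle\,dt\le C\|\phi\|_X^2.
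\]
The Cauchy--Schwarz inequality and dominated convergence now give (a).

For real $0<s<1$ and smooth functions, (c) is \eqref{FS}. When $\phi$ and $\psi$ are supported in a fixed ball, both sides are continuous in the $L^2$ norms, so smoothness is not needed. Both sides are holomorphic in $s$, and (c) follows.
\end{proof}

We now insert the weights. Given a measurable $a:\bG\to[0,\infty)$, we say that $f$ is \emph{$a$-admissible} if it is bounded, measurable, and vanishes outside a bounded set on which $a$ and $1/a$ are bounded. Such functions are dense in $L^2(\{a>0\})$. Condition \eqref{polar} is not assumed in the following proposition.

\begin{proposition}\label{P:Phi}
Let $f$ be $a$-admissible and let $h$ be $b$-admissible. The function
\[
\Phi(s)=\int_\bG f\,\T_sh\,dg
\]
is holomorphic in $\re s>0$ and extends continuously to $\re s\ge0$. It satisfies
\begin{equation}\label{axis}
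|\Phi(it)|\le\|f\|_2\|h\|_2\quad(t\in\R),\qquad|\Phi(s)|\le C(1+|s|)^2\quad(0\le\re s\le1),
\end{equation}
and, for $\re s\ge1$,
\begin{equation}\label{right}
|\Phi(s)|\le|\kappa(s)|\iint|f(g)|\,\big(a(g)b(g')N(g,g')^4\big)^{\frac{\re s}2}\,\frac{|h(g')|}{N(g,g')^{Q}}\,dg\,dg'.
\end{equation}
\end{proposition}

\begin{proof}
Holomorphy and \eqref{right} are immediate from \eqref{T}. By Lemma \ref{L:B} (c), for $0<\re s\le1$ we have
\[
\Phi(s)=\gamma(s)\ \mathscr B_s\big(b^{\frac s2}h,\ a^{\frac s2}f\big).
\]
By admissibility, $s\mapsto a^{s/2}f$ and $s\mapsto b^{s/2}h$ are entire functions with values in $X$, bounded on vertical strips. Lemma \ref{L:B} (a), with $s_1=1$, shows that the last factor is bounded and continuous in $0\le\re s\le1$. In this strip $\gamma$ is continuous, and $|\gamma(s)|\le C(1+|s|)^2$ by Stirling's formula. Finally, $|\gamma(it)|=1$ by \eqref{kappa}, and multiplication by $a^{it/2}$ or $b^{it/2}$ does not change the $L^2$ norms. Lemma \ref{L:B} (b) completes the proof of \eqref{axis}.
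\end{proof}

\section{The main contraction theorem}\label{S:main}

We first prove Theorem \ref{T:main} (i) without the remainder.

\begin{proposition}\label{P:contraction}
Let $(a,b)$ be a polar pair, and let $f,h\in L^2(\bG)$. For $\re s>0$, the double integral $\int f\,\T_sh\,dg$ converges absolutely and is holomorphic in $s$. Moreover, $\|\T_s\|\le1$.
\end{proposition}

\begin{proof}
Assume first that $f$ and $h$ are admissible. When $\re s\ge1$, condition \eqref{polar} gives
\[
(abN^4)^{\frac{\re s}2}\,N^{-Q}\le(ab)^{\frac12}\,N^{2-Q}
\]
almost everywhere. The right-hand side is integrable against $|f(g)||h(g')|$. By \eqref{right} and Lemma \ref{L:kappa} (a), we obtain $|\Phi(s)|\le C|s|^{(m+k)/2}$ for $\re s\ge1$. In view of \eqref{axis}, the function $\Phi$ has polynomial growth in the closed right half-plane, and it is bounded by $\|f\|_2\|h\|_2$ on the imaginary axis. The Phragm\'en--Lindel\"of principle yields
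\begin{equation}\label{PL}
|\Phi(s)|\le\|f\|_2\|h\|_2,\qquad\re s>0.
\end{equation}

For real $s$ the kernel of $\T_s$ is nonnegative, and it vanishes unless $a(g)b(g')>0$. By monotone convergence, \eqref{PL} then extends to all $f,h\ge0$ in $L^2$. For complex $s$, the modulus of the kernel is a constant multiple of the kernel of $\T_{\re s}$. This proves absolute convergence and boundedness, and \eqref{PL} extends to all $f,h\in L^2$ by density. The approximation is uniform in $s$, so holomorphy is preserved.
\end{proof}

Since $\kappa(\frac Q2)=1/\omega$, the operator $\T_{Q/2}$ has rank one:
\[
\T_{Q/2}h=\frac{a^{Q/4}}\omega\int_\bG b^{Q/4}h\,dg.
\]
Neither $a$ nor $b$ vanishes almost everywhere. Proposition \ref{P:contraction} therefore shows that $a^{Q/2}$ and $b^{Q/2}$ are integrable, and that
\begin{equation}\label{theta}
\vartheta\overset{def}{=}\|\T_{Q/2}\|=\frac1\omega\Big(\int_\bG a^{\frac Q2}dg\int_\bG b^{\frac Q2}dg\Big)^{\frac12}\le1.
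\end{equation}
This is Theorem \ref{T:BS} without the remainder. The next lemma compares the deficits at different orders.

\begin{lemma}\label{L:harnack}
Let $(a,b)$ be a polar pair, let $\|f\|_2=\|h\|_2=1$, and set $P(s)=1-\re\int f\,\T_sh\,dg$. Then
\[
P(1)\le\frac Q2\,P\Big(\frac Q2\Big),\qquad P(s)\ge\frac Q2\,\frac{\re s}{|s+\frac Q2|^2}\,P\Big(\frac Q2\Big)\quad(\re s>0).
\]
In particular,
\begin{equation}\label{transfer}
1-\|\T_s\|\ge\frac Q2\,\frac{\re s}{|s+\frac Q2|^2}\,(1-\vartheta).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{P:contraction}, $P$ is harmonic and nonnegative in the right half-plane. Let $r=|s-\frac Q2|/|s+\frac Q2|$. Harnack's inequality gives
\[
\frac{1-r}{1+r}\,P\Big(\frac Q2\Big)\le P(s)\le\frac{1+r}{1-r}\,P\Big(\frac Q2\Big).
\]
For $s=1$ we have $\frac{1+r}{1-r}=\frac Q2$. For any $s$ we have $\frac{1-r}{1+r}\ge\frac{1-r^2}4=\frac Q2\frac{\re s}{|s+Q/2|^2}$. To obtain \eqref{transfer}, use $P(\frac Q2)\ge1-\vartheta$ and take the infimum over $f$ and $h$.
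\end{proof}

We can now determine the pairs for which $\vartheta$ is close to $1$.

\begin{proposition}\label{P:stab}
There exists $C>0$, depending only on $\bG$, such that $\mathfrak d(a,b)^2\le C(1-\vartheta)$ for every polar pair. If $\vartheta=1$, the pair is standard.
\end{proposition}

\begin{proof}
Replacing $(a,b)$ by $(a/c,cb)$ changes neither $\T_s$ nor $\mathfrak d$. We may thus assume
\[
\int_\bG a^{\frac Q2}dg=\int_\bG b^{\frac Q2}dg=\omega\vartheta.
\]
Put $\eta=\frac Q2(1-\vartheta)$. Since $\mathfrak d(a,b)\le4\omega$, we may also assume $\eta\le\frac12$.

\smallskip
\emph{Step 1: passage to the order $s=1$.} Apply Lemma \ref{L:harnack} to
\[
f=(\omega\vartheta)^{-1/2}a^{Q/4},\qquad h=(\omega\vartheta)^{-1/2}b^{Q/4}.
\]
Here $P(\frac Q2)=1-\vartheta$, and so $\int f\,\T_1h\,dg\ge1-\eta$. Let $p=\frac{2Q}{Q+2}$, the exponent dual to $2^*$, and define
\[
\phi=(\omega\vartheta)^{-1/p}\,a^{\frac{Q+2}4},\qquad\psi=(\omega\vartheta)^{-1/p}\,b^{\frac{Q+2}4}.
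\]
Then $\|\phi\|_p=\|\psi\|_p=1$. Since $\frac2p-1=\frac2Q$ and $\kappa(1)=m(Q-2)C_{(1)}$,
\[
\int_\bG f\,\T_1h\,dg=\vartheta^{2/Q}\,S\int_\bG\phi\,G\psi\,dg.
\]
Hence the nonnegative function $u=S\,G\psi$ satisfies
\begin{equation}\label{phiu}
\int_\bG\phi\,u\,dg\ge1-\eta.
\end{equation}

\smallskip
\emph{Step 2: $u$ is almost extremal for the Sobolev inequality.} By H\"older's inequality and Theorem \ref{T:sob},
\[
\|u\|_{2^*}^2\le\frac{\mathcal E(u)}S=\int_\bG\psi\,u\,dg\le\|u\|_{2^*}.
\]
On the other hand, \eqref{phiu} gives $\|u\|_{2^*}\ge1-\eta$. It follows that
\begin{equation}\label{three}
1-\eta\le\|u\|_{2^*}\le1,\qquad\int_\bG\psi\,u\,dg\ge1-2\eta,\qquad\mathcal E(u)-S\|u\|_{2^*}^2\le2S\eta.
\end{equation}
Let $U_y=\omega^{-1/2^*}\Om_y^{(Q-2)/4}$, which has norm one in $L^{2^*}$. Theorem \ref{T:sob} provides $c\in\R$ and $y$ with $\|u-cU_y\|_{2^*}\le C\sqrt\eta$. When $\eta=0$ this is its case of equality.

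Since $u\ge0$, a negative $c$ may be replaced by $0$. Comparing norms we then find $|c-1|\le C\sqrt\eta$. Thus $\|u-U_y\|_{2^*}\le C\sqrt\eta$, and by H\"older's inequality
\begin{equation}\label{uU}
\big\|u^{2^*}-\omega^{-1}\Om_y^{Q/2}\big\|_1\le C\sqrt\eta.
\end{equation}

\smallskip
\emph{Step 3: return to the weights.} For $\alpha,\beta\ge0$, the weighted arithmetic-geometric mean inequality gives
\[
\frac\alpha p+\frac\beta{2^*}-\frac{(\sqrt\alpha-\sqrt\beta)^2}{2^*}=\Big(1-\frac2{2^*}\Big)\alpha+\frac2{2^*}\sqrt{\alpha\beta}\ \ge\ \alpha^{1/p}\beta^{1/2^*}.
\]
Take $\alpha=\phi^p$ and $\beta=u^{2^*}$, and integrate. By \eqref{phiu} and \eqref{three},
\[
\|\phi^{p/2}-u^{2^*/2}\|_2^2\le2^*\eta,\qquad\text{and hence}\qquad\|\phi^p-u^{2^*}\|_1\le2\sqrt{2^*\eta}.
\]
The same bounds hold for $\psi$, with $2\eta$ in place of $\eta$. Now $a^{Q/2}=\omega\vartheta\,\phi^p$ and $b^{Q/2}=\omega\vartheta\,\psi^p$. Together with \eqref{uU} and $1-\vartheta\le\eta$, this gives
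\[
\big\|a^{\frac Q2}-\Om_y^{\frac Q2}\big\|_1+\big\|b^{\frac Q2}-\Om_y^{\frac Q2}\big\|_1\le C\sqrt\eta.
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BS}]
By \eqref{theta}, the product of the two integrals is $\omega^2\vartheta^2\le\omega^2\vartheta$. Proposition \ref{P:stab} gives the remainder, and shows that only standard pairs can give the value $\omega^2$. Standard pairs are polar by \eqref{sup}, and they do give this value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (i) follows from \eqref{transfer} and Proposition \ref{P:stab}.

If $(a,b)$ is standard, Lemma \ref{L:standard} gives $\T_s\Om_y^{Q/4}=\Om_y^{Q/4}$, and so $\|\T_s\|=1$ for all $s$. If $(a,b)$ is polar and $\|\T_s\|=1$ for one $s$, then $\vartheta=1$ by \eqref{transfer}, and the pair is standard. This proves (ii).

If \eqref{polar} fails, there are $\ve>0$, a gauge ball $B$, and a set $D\subset B\times B$ of positive measure on which $abN^4\ge1+\ve$. Let $R$ be an upper bound for $N(g,g')$ on $B\times B$. For real $s\ge1$, Lemma \ref{L:kappa} (c) gives
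\[
|B|\,\|\T_s\|\ge\int_\bG\mathbf 1_B\,\T_s\mathbf 1_B\,dg\ge\kappa(1)\,(1+\ve)^{\frac s2}\,R^{-Q}\,|D|.
\]
This proves (iii).
\end{proof}

\section{Reading off the inequalities}\label{S:cons}

\subsection{Hardy inequalities and the equation of Yamabe type}

\begin{proof}[Proof of Corollary \ref{C:hardy}]
Take $a=b=V$. For $L>0$ put
\[
f=V^{s/2}u\,\mathbf 1_{\{V\le L\}},\qquad\phi=V^{s/2}f.
\]
In the given range of $s$, both $M_s$ and $\gamma(s)$ are positive. By Lemma \ref{L:B} (c) and Proposition \ref{P:contraction},
\[
\gamma(s)\,\mathscr B_s(\phi,\bar\phi)=\int_\bG\bar f\,\T_sf\,dg\le\|f\|_2^2.
\]
The Cauchy--Schwarz inequality for the spectral measure gives
\[
\|f\|_2^4=|\langle u,\phi\rangle|^2\le\langle\mathscr L_su,u\rangle\,\mathscr B_s(\phi,\bar\phi)\le\gamma(s)^{-1}\langle\mathscr L_su,u\rangle\,\|f\|_2^2.
\]
It remains to let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:yamabe}]
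Suppose that the essential supremum is at most $1$. Then $a=b=u^{4/(Q-2s)}$ is a polar pair, and $a^{Q/4}\in L^2(\bG)$ by \eqref{theta}. The equation says that $\T_sa^{Q/4}=a^{Q/4}$. Hence $\|\T_s\|=1$, and Theorem \ref{T:main} (ii) gives $a=\Om_y$. Conversely, by Lemma \ref{L:standard}, the function $\Om_y^{(Q-2s)/4}$ is a solution for which the supremum equals $1$.
\end{proof}

\subsection{Transport and entropy}

\begin{proof}[Proof of Corollary \ref{C:transport}]
Let $K$ and $K'$ be the supports of $\nu$ and $\nu'$. The cost $-2Q\log N$ is lower semicontinuous and bounded below on $K\times K'$. By Kantorovich duality \cite[Theorem 5.10]{V},
\[
-2Q\sup_\pi\iint\log N\,d\pi=\sup\Big\{\int\phi\,d\nu+\int\psi\,d\nu'\Big\}.
\]
On the right, $\phi$ and $\psi$ range over the continuous functions with $\phi(g)+\psi(g')\le-2Q\log N(g,g')$ on $K\times K'$. For such functions, $(e^{2\phi/Q}\mathbf 1_K,\ e^{2\psi/Q}\mathbf 1_{K'})$ is a polar pair. Jensen's inequality and Theorem \ref{T:BS} give
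\[
\int\phi\,d\nu+\mathrm h(\nu)+\int\psi\,d\nu'+\mathrm h(\nu')\le\log\int_Ke^\phi dg+\log\int_{K'}e^\psi dg\le2\log\omega.
\]
This proves the inequality.

For its sharpness, let $B$ be a gauge ball, let $\omega_B=\int_B\Om^{Q/2}dg$, and take $\nu=\nu'=\omega_B^{-1}\Om^{Q/2}\mathbf 1_B\,dg$. By \eqref{sup}, every coupling satisfies
\[
2Q\iint\log N\,d\pi\le-2\int\log\Om^{Q/2}\,d\nu=2\,\mathrm h(\nu)-2\log\omega_B.
\]
Finally, $\omega_B\to\omega$ as $B$ exhausts $\bG$.
\end{proof}

\subsection{The reversed inequality}

Here there is no polarity assumption, and we replace the half-plane by a strip.

\begin{proof}[Proof of Theorem \ref{T:rev}]
Put $s_0=\frac{Q+\la}2$. For $F=H=\Om^{(Q+2s_0)/4}$, Lemma \ref{L:standard} shows that the left-hand side of \eqref{rev} is $\omega/\kappa(s_0)$, while $\|F\|_p\|H\|_p=\omega^{2+\la/Q}$. Hence $\mathscr C_\la\le\mathscr C^\star_\la$.

For the lower bound, monotone convergence allows us to assume that each of $F$ and $H$ is positive only on a bounded set, on which it is bounded above and away from zero. We normalize by $\int F^p=\int H^p=\omega$. Apply Proposition \ref{P:Phi} with
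\[
a=F^{2p/Q},\qquad b=H^{2p/Q},\qquad f=\omega^{-1/2}a^{Q/4},\qquad h=\omega^{-1/2}b^{Q/4}.
\]
Then $|\Phi(it)|\le1$ and $\Phi(\frac Q2)=1$, while
\[
\Phi(s_0)=\frac{\kappa(s_0)}\omega\iint F(g)\,N(g,g')^\la\,H(g')\,dg\,dg'.
\]
We must prove that $\Phi(s_0)\ge e^{-(m+k)/2}$.

In the strip $0\le\re s\le s_0$ consider
\[
\Theta(s)=\frac{\kappa(s_0)}{\kappa(s+s_0)}\,\Phi(s).
\]
By Lemma \ref{L:kappa} (b) and (c), the first factor has modulus at most one. So $\Theta$ has polynomial growth, and $|\Theta(it)|\le1$. On the other side of the strip, \eqref{right} and Lemma \ref{L:kappa} (c) give
\[
|\Theta(s_0+it)|\le\frac{|\kappa(s_0+it)|}{|\kappa(2s_0+it)|}\,\Phi(s_0)\le\Phi(s_0).
\]
The three lines theorem at $s=\frac Q2$, followed by Lemma \ref{L:kappa} (d), yields
\[
\Phi(s_0)^{\frac Q{2s_0}}\ge\Theta\Big(\frac Q2\Big)=\frac{\kappa(s_0)}{\kappa(s_0+\frac Q2)}\ge\exp\Big(-\frac{m+k}{2}\cdot\frac Q{2s_0}\Big).
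\]
This is the required bound.
\end{proof}

\end{document}
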